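\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Whitney extension for maps between Carnot groups]{Whitney extension and Lusin approximation for maps between Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $C^1$ Whitney extension theorem for maps between two arbitrary Carnot groups. It applies when the prescribed differentials satisfy a linear algebraic condition, which we show is necessary and sufficient for extension with linear estimates. For maps into the Heisenberg group $\HH^n$ we deduce Lusin approximation and Lipschitz extension, with no condition on the differentials, from every Carnot group of rank at most $n$. We also show that Lusin approximation, which holds for curves in all step 2 Carnot groups, can fail for surfaces in such groups.
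\end{abstract}
\maketitle

\section{Introduction}

A Carnot group (Definition \ref{Carnot}) carries translations, dilations and a length metric, and these suffice to define derivatives. Pansu \cite{Pan89} proved that a Lipschitz map between Carnot groups is approximated to first order, at almost every point, by a \emph{morphism}: a group homomorphism commuting with dilations. The maps for which this differential exists everywhere and is continuous form the class $C^1_H$.

In Euclidean spaces, Whitney's theorem \cite{Whi34} extends compatible first order data on a compact set to a $C^1$ map. It implies Lusin approximation: a Lipschitz map agrees with a $C^1$ map outside a set of small measure. This is why Lipschitz maps and $C^1$ maps define the same rectifiable sets. Extension and approximation persist when the domain is a Carnot group and the target is Euclidean \cite{FSS01, FSS03, VP06}; see \cite{DiM26, DIZ26} for recent developments. When the target is non-abelian, a $C^1_H$ map has to solve a nonlinear system of differential equations, and gluing by a partition of unity destroys solutions.

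For non-abelian targets the existing theory is mainly about curves. Speight \cite{Spe16} proved Lusin approximation for curves in Heisenberg groups and disproved it in the Engel group. Le Donne and Speight \cite{LS16} proved it in all groups of step 2, and Zimmerman \cite{Zim18} proved Whitney extension for curves in Heisenberg groups. Juillet and Sigalotti \cite{JS17} formulated the extension problem for an arbitrary pair of Carnot groups and solved it for the domain $\R$ in terms of pliability. Further results on curves are in \cite{PSZ19, SS18, SZ25, SZ26}, and an extension theorem for low-dimensional intrinsic Lipschitz graphs in Heisenberg groups is in \cite{DF22}. For a curve one can fill each gap separately, by steering a control system between two endpoints. That method is not available for other domains, and we know of no earlier Whitney theorem in which both groups are non-abelian.

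In this article the domain $\G$ and the target $\M$ are arbitrary Carnot groups, with stratified Lie algebras $\mathfrak g=\bigoplus V_i$ and $\mathfrak m=\bigoplus W_i$. The relevant property of the differential is the following.

\begin{definition}\label{regular}
A morphism $L\colon\G\to\M$ is \emph{regular} if for every $j\geq1$, each linear map $c\colon\mathfrak g\to\mathfrak m$ satisfying $c(V_i)\subset W_{i+j}$ for all $i$ and
\[c[X,Y]=[LX,cY]-[LY,cX]\qquad\mbox{for all }X,Y\in\mathfrak g\]
has the form $cX=[LX,v]$ for some $v\in W_j$.
\end{definition}

In other words, the Lie algebra cohomology $H^1(\mathfrak g;\mathfrak m)$ defined by $L$ vanishes in positive degrees. For instance, a morphism into a Heisenberg group is regular exactly when it is injective on $V_1$ (Example \ref{examples}). Our main result concerns Whitney fields (Definition \ref{field}), which are the first order data satisfying the usual necessary condition for extension.

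\begin{theorem}\label{whitney}
Let $\G$ and $\M$ be Carnot groups and let $(f,(L_p)_{p\in K})$ be a Whitney field on a compact set $K\subset\G$ with values in $\M$. If every $L_p$ is regular, then there are an open set $U\supset K$ and $F\in C^1_H(U,\M)$ such that $F(p)=f(p)$ and $DF(p)=L_p$ for all $p\in K$.
\end{theorem}

In Whitney's theorem the extension is controlled linearly by the data. Regularity is exactly the condition under which this remains true.

\begin{theorem}\label{characterization}
A morphism $L\colon\G\to\M$ is regular if and only if there are $C,\eps_0>0$ with the following property. If $0<\eps\leq\eps_0$, then every Whitney field on a compact set which is $\eps$-close to $L$ extends to a map $F\in C^1_H(\G,\M)$ with $|DF-L|\leq C\eps$ on $\G$.
\end{theorem}

\begin{corollary}\label{lusinregular}
Suppose $E\subset\G$ has finite measure and $f\colon E\to\M$ is differentiable almost everywhere with regular differential. For every $\eps>0$ there are a compact set $K\subset E$ with $|E\setminus K|<\eps$ and a $C^1_H$ map $F$ on a neighborhood of $K$ such that $F=f$ and $DF=Df$ on $K$.
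\end{corollary}

The corollary applies to every quasiconformal map between domains of the Heisenberg group $\HH^n$, since its differential is almost everywhere invertible \cite{Pan89}. It also applies to rectifiability in the sense of Pauls \cite{Pau04}. Let $Q$ be the Hausdorff dimension of $\G$. By the area formula \cite{Mag01}, a Lipschitz map sends the set where its differential is not injective to an $\mathcal H^Q$-null set. Hence every Lipschitz image in $\HH^n$ of a subset of $\G$ is covered, up to an $\mathcal H^Q$-null set, by countably many $C^1_H$ images of open subsets of $\G$.

For Heisenberg targets we can also treat differentials which are not regular.

\begin{theorem}\label{heisenberg}
Let $\G$ be a Carnot group of rank $k$, of any step and dimension, and let $n\geq k$.
\begin{enumerate}
\item If $E\subset\G$ is measurable, $f\colon E\to\HH^n$ is Lipschitz and $\eps>0$, then there is $F\in C^1_H(\G,\HH^n)$ such that
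\[|\{p\in E: F(p)\neq f(p)\mbox{ or }DF(p)\neq Df(p)\}|<\eps.\]
\item Every Lipschitz map from a subset of $\G$ to $\HH^n$ extends to $\G$, with Lipschitz constant multiplied by at most $C(\G,n)$.
\item There is $n_0(\G)$ such that for $n\geq n_0(\G)$ every Whitney field on a compact subset of $\G$ with values in $\HH^n$ extends to a map in $C^1_H(\G,\HH^n)$.
\end{enumerate}
\end{theorem}

Part (2) was known when the topological dimension of $\G$ is at most $n$, by the theorem of Wenger and Young \cite{WY10} together with \cite{LR15}. Here the dimension is replaced by the rank. Thus Lipschitz extension holds from $\HH^m$ to $\HH^{2m}$, and from every group of rank 2 to $\HH^2$. By contrast it fails from $\HH^1$ to $\HH^1$ \cite{BLP16}. For $\G=\R^k$ and $n<k$, part (2) fails by \cite{BF09} and part (1) fails by Remark \ref{sharp}. We do not determine the least possible $n_0(\G)$ in part (3).

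The theorem of \cite{LS16} needs no hypothesis on the step 2 group or on the derivative. Our last result shows that this is special to curves: Lipschitz and $C^1_H$ rectifiability of surfaces already differ in step 2.

\begin{theorem}\label{surface}
There are a Carnot group $\M$ of step 2, a bi-Lipschitz embedding $f\colon[0,1]^2\to\M$ and a compact set $S\subset[0,1]^2$ of positive area such that $\mathcal H^2(f(S)\cap F(U))=0$ for every open $U\subset\R^2$ and every $F\in C^1_H(U,\M)$.
\end{theorem}

The main part of the article is the proof of Theorem \ref{correction}. It says that a map which is close to regular morphisms at one scale, allowed to vary from point to point, is close to a $C^1_H$ map. We first smooth the map using barycenters in $\M$. We then use regularity and the Maurer--Cartan equation to make its failure to be horizontal quadratically small. The new map is much closer to morphisms at a smaller scale, so the process can be repeated. Theorem \ref{whitney} follows by taking the scale proportional to the distance from $K$. For Theorem \ref{heisenberg} we first add small, fast loops which make the differential regular.

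Several ideas come from earlier work. For step 2 targets, regularity is the condition under which Gromov \cite{Gro86, Gro96} applied Nash's implicit function theorem to horizontal maps. Alternating smoothing with a Newton step is due to Nash \cite{Nas56}, as is the use of fast loops \cite{Nas54}. The role of $H^1$ in deforming homomorphisms is classical \cite{NR67}. The barycenter is that of Buser and Karcher \cite{BK81}, and it was used to mollify maps between Carnot groups by Kleiner, M\"uller and Xie \cite{KMX20}. The surface in Theorem \ref{surface} is a ruled surface built from a curve like the one in Speight's Engel example \cite{Spe16}.

\section{Preliminaries}

In this section we fix notation and collect elementary facts about Whitney fields, flat maps and regular morphisms.

\subsection{Carnot groups}

\begin{definition}\label{Carnot}
A \emph{Carnot group} is a connected, simply connected Lie group together with a decomposition $V_1\oplus V_2\oplus\cdots$ of its Lie algebra such that $[V_1,V_i]=V_{i+1}$ for all $i$. Its \emph{rank} is $\dim V_1$ and its \emph{step} is the number of nonzero layers.
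\end{definition}

Throughout, $s$ is the step of the target $\M$. We identify each group with its Lie algebra by the exponential map. The product is then polynomial, the identity is $0$, and Lebesgue measure $|E|$ is a Haar measure. The dilation $\delta_r$ multiplies the $i$-th layer by $r^i$. Fix Euclidean norms $|\cdot|$ making the layers orthogonal. Let $d$ be the associated Carnot--Carath\'eodory distance and $\|x\|=d(0,x)$. Balls $B(p,r)$ are closed, and $B_r=B(0,r)$. On bounded subsets of $\M$,
\begin{equation}\label{norms}
|y|\leq C\|y\|\qquad\mbox{and}\qquad\|y\|\leq C|y|^{1/s}.
\end{equation}

A linear map $c\colon\mathfrak g\to\mathfrak m$ has \emph{degree} $j$ if $c(V_i)\subset W_{i+j}$ for all $i$, and is \emph{graded} if it has degree $0$. Morphisms are the graded maps which preserve brackets. For a map $F$ into $\M$ put
\[F_{p,r}(x)=\delta_{1/r}\big(F(p)^{-1}F(p\,\delta_rx)\big).\]
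A map $f\colon E\to\M$ has \emph{differential} $Df(p)$ at $p$ if $Df(p)$ is a morphism and
\[d\big(f(q),f(p)\,Df(p)(p^{-1}q)\big)=o(d(p,q))\qquad\mbox{as }E\ni q\to p.\]
At an interior point this means that $f_{p,r}\to Df(p)$ uniformly on $B_1$ as $r\to0$. When we say that $f$ is differentiable almost everywhere, we include measurability of $f$ and $Df$. Lipschitz maps on measurable sets are differentiable almost everywhere \cite{Pan89, Mag01}. A $C^1_H$ map sends a horizontal curve with left-invariant velocity $X\in V_1$ to a horizontal curve with left-invariant velocity $DF\,X$.

Constants $C$, and those implicit in $O(\cdot)$, may depend on the groups and on a compact set containing the graded maps under discussion. The notation $O(\cdot)$ refers to Euclidean norms.

\subsection{Whitney fields}

\begin{definition}\label{field}
A \emph{field} on a nonempty closed set $K\subset\G$ consists of a map $f\colon K\to\M$ and a bounded family of morphisms $(L_p)_{p\in K}$. Write $T_p(x)=f(p)L_p(p^{-1}x)$. A bounded concave function $\omega\colon(0,\infty)\to(0,\infty)$ is a \emph{modulus} for the field if for all distinct $p,q\in K$:
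\[|L_p-L_q|+\big|\delta_{1/d(p,q)}\big(T_p(q)^{-1}f(q)\big)\big|\leq\omega(d(p,q)).\]
A \emph{Whitney field} is a field having a modulus with $\omega(0+)=0$. It is \emph{$\eps$-close to $L$} if this modulus can be chosen with $\omega\leq\eps$, and $|L_p-L|\leq\eps$ for all $p$. A map $F$ \emph{extends} the field if $F(p)=f(p)$ and $DF(p)=L_p$ on $K$.
\end{definition}

For compact $K$, a field is a Whitney field exactly when $L_p$ is continuous in $p$ and $d(T_p(q),f(q))=o(d(p,q))$ uniformly. This follows from \eqref{norms} by taking a concave majorant, and it is the condition used in \cite{JS17}. Note that a modulus is nondecreasing and $\omega(t)/t$ is nonincreasing.

Given $K$, we write $\rho(q)=d(q,K)$, and $\bar q$ denotes a chosen point of $K$ with $d(q,\bar q)\leq2\rho(q)$. Unless we say otherwise, it is a nearest point.

\begin{lemma}\label{taylor}
Consider a field on $K$ with modulus $\omega$.
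\begin{enumerate}
\item If $p,p'\in K$ are distinct, $d(p,p')\leq10t$ and $d(p,x)\leq10t$, then
\[\big|\delta_{1/t}\big(T_p(x)^{-1}T_{p'}(x)\big)\big|\leq C\omega(d(p,p'))\leq C\omega(t).\]
\item Suppose $\omega(0+)=0$, $U\supset K$ is open, $F\in C^1_H(U\setminus K,\M)$, and
\begin{equation}\label{error}
\frac{d(F(q),T_{\bar q}(q))}{\rho(q)}+|DF(q)-L_{\bar q}|
\end{equation}
tends to $0$ as $\rho(q)\to0$. Then setting $F=f$ on $K$ gives a map in $C^1_H(U,\M)$ which extends the field.
\end{enumerate}
\end{lemma}

\begin{proof}
With $y=p'^{-1}x$ we have
\[T_p(x)^{-1}T_{p'}(x)=(L_py)^{-1}\,\big(T_p(p')^{-1}f(p')\big)\,(L_{p'}y).\]
After applying $\delta_{1/t}$, the vector $y$ becomes bounded and the middle factor becomes $O(\omega(d(p,p')))$. Since $L_p-L_{p'}$ obeys the same bound, (1) follows.

For (2), let $p\in K$, $q\in U$ and $t=d(p,q)$. Then $\rho(q)\leq t$ and $d(p,\bar q)\leq3t$. By (1) and \eqref{norms},
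\[d(F(q),T_p(q))\leq d(F(q),T_{\bar q}(q))+Ct\,\omega(t)^{1/s}=o(t).\]
So $DF(p)=L_p$. Continuity of $DF$ at $p$ follows from $|L_{\bar q}-L_p|\leq\omega(3t)$.
\end{proof}

\subsection{Flat maps}

Regard elements of $\mathfrak g$ as left-invariant vector fields. The \emph{Darboux derivative} of a smooth map $F$ at $x$ is the linear map $A(x)\colon\mathfrak g\to\mathfrak m$ given by
\[A(x)X=\frac{d}{dt}\Big|_{t=0}F(x)^{-1}F(x\cdot tX).\]
It satisfies the Maurer--Cartan equation
\begin{equation}\label{MC}
X(AY)-Y(AX)-A[X,Y]+[AX,AY]=0.
\end{equation}
Write $A=\sum_jA_j$, where $A_j$ has degree $j$. Then $A_j=0$ for $j\geq s$, and
\begin{equation}\label{scaling}
\mbox{the Darboux derivative of $F_{p,r}$ at $x$ is }\sum_jr^{-j}A_j(p\,\delta_rx).
\end{equation}

\begin{definition}
Let $L$ be a graded linear map, not necessarily a morphism. An arbitrary map $F$ is \emph{$\eps$-flat on $B(p,r)$ with slope $L$} if
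\[\big|\delta_{1/r}\big(F(x)^{-1}F(y)\big)-L\,\delta_{1/r}(x^{-1}y)\big|\leq\eps\qquad\mbox{for all }x,y\in B(p,r).\]
\end{definition}

Equivalently, $F_{p,r}$ is $\eps$-flat on $B_1$ with slope $L$. Fix $\kappa\geq1$ such that $x\cdot t(x^{-1}y)\in B_\kappa$ whenever $x,y\in B_1$ and $0\leq t\leq1$.

\begin{lemma}\label{flat}
The following hold for $L$ and $\eps$ in bounded sets.
\begin{enumerate}
\item If $F$ is $\eps$-flat on $B(p,r)$ and $|\delta_{1/r}(F(x)^{-1}F'(x))|\leq\eps$ there, then $F'$ is $C\eps$-flat on $B(p,r)$ with the same slope.
\item If some map is $\eps$-flat with slope $L$, then
\begin{equation}\label{defect}
|[LX,LY]-L[X,Y]|\leq C\eps|X||Y|.
\end{equation}
Moreover, the Darboux derivative of $x\mapsto Lx$ differs from $L$ by a polynomial of bounded degree with coefficients $O(\eps)$.
\item If the Darboux derivative of $F_{p,r}$ is within $\eps$ of the graded map $L$ on $B_\kappa$, then $F$ is $C\eps$-flat on $B(p,r)$ with slope $L$.
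\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p=0$, $r=1$ and $F(0)=0$. Part (1) holds because the product is Lipschitz on bounded sets.

In (2) we have $F(x)=Lx+O(\eps)$ on $B_1$. Hence the polynomial $(Lx)^{-1}(Ly)-L(x^{-1}y)$ is $O(\eps)$ on $B_1\times B_1$, so its coefficients are $O(\eps)$. Its bilinear part gives \eqref{defect}. Its derivative in $y$ at $y=x$ gives the second assertion.

In (3), let $Z=x^{-1}y$. The curve $t\mapsto F(x)^{-1}F(x\cdot tZ)$ starts at $0$ and has left-invariant velocity $LZ+O(\eps)$. The curve $t\mapsto tLZ$ has left-invariant velocity $LZ$. Integrating one layer at a time shows that their endpoints differ by $O(\eps)$.
\end{proof}

If a smooth map satisfies $A(V_1)\subset W_1$, then \eqref{MC} and induction on the layers show that $A_j=0$ for $j>0$ and that $A_0$ is a morphism. By \eqref{scaling} and Lemma \ref{flat}(3), such a map is $C^1_H$ with differential $A_0$.

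\subsection{Regular morphisms}

For a graded map $L$, a vector $v\in W_j$ and a linear map $c$ of degree $j$, define
\begin{align*}
(\partial_Lv)(X)&=[LX,v],\\
(\partial_Lc)(X,Y)&=[LX,cY]-[LY,cX]-c[X,Y].
\end{align*}
The Jacobi identity gives
\begin{equation}\label{dd}
(\partial_L\partial_Lv)(X,Y)=\big[[LX,LY]-L[X,Y],v\big].
\end{equation}
Using Euclidean adjoints, let $\Delta_{L,j}=\partial_L\partial_L^*+\partial_L^*\partial_L$ act on the maps of degree $j$. Let $\mathcal U$ be the open set of graded maps $L$ for which $\Delta_{L,j}$ is invertible for $1\leq j<s$. For $L\in\mathcal U$ put
\[h_j(L)=\partial_L^*\Delta_{L,j}^{-1}.\]
This operator sends maps of degree $j$ to $W_j$ and depends smoothly on $L$. The kernel of $\Delta_{L,j}$ consists of the maps $c$ with $\partial_Lc=0$ that are orthogonal to $\partial_LW_j$. Hence a morphism is regular if and only if it lies in $\mathcal U$. In particular, regularity is an open condition on morphisms.

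\begin{lemma}\label{hodge}
Suppose $L$ lies in a compact subset of $\mathcal U$ and satisfies \eqref{defect}. Then for every $c$ of degree $j$, where $1\leq j<s$:
\[|c-\partial_Lh_j(L)c|\leq C(|\partial_Lc|+\eps|c|).\]
\end{lemma}

\begin{proof}
Omit the subscripts. Let $b=\Delta^{-1}c$ and $e=c-\partial\partial^*b=\partial^*\partial b$. By \eqref{dd}, the operator $\partial\partial$ has norm $O(\eps)$. Therefore $\partial e=\partial c+O(\eps|c|)$ and $\partial^*e=O(\eps|c|)$. This bounds $\Delta e$, and hence $e$, as required.
\end{proof}

We realize $\HH^n$ as $\CC^n\times\R$ with the product
\[(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\operatorname{Im}\langle z,z'\rangle\big),\qquad\langle z,z'\rangle=\sum_i\bar z_iz_i'.\]

\begin{example}\label{examples}
If $\M$ is abelian, every morphism is regular. If $\G=\R$, the morphism $t\mapsto tX$ is regular exactly when $[X,W_j]=W_{j+1}$ for all $j$.

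If $\M$ has step 2, only $j=1$ matters, and every linear map $V_1\to W_2$ satisfies the identity in Definition \ref{regular}. So $L$ is regular exactly when $v\mapsto[L\,\cdot,v]$ maps $W_1$ onto $\operatorname{Hom}(V_1,W_2)$. For $\M=\HH^n$ this means that $L$ is injective on $V_1$.

For an example of step $l+1$, let $\mathfrak m$ be the jet algebra: the semidirect sum of $\R^k$ and the polynomials on $\R^k$ of degree at most $l$, on which $\R^k$ acts by differentiation. The inclusion of $\R^k$ is regular by the Poincar\'e lemma.
\end{example}

\section{Whitney extension at regular morphisms}

A \emph{scale function} on an open set $\Omega\subset\G$ is a $\frac1{10}$-Lipschitz function $r\colon\Omega\to(0,\infty)$ such that $B(q,r(q))\subset\Omega$ for all $q\in\Omega$. All our extension theorems rest on the following result.

\begin{theorem}\label{correction}
To each compact set $\cR$ of regular morphisms one can assign constants $\eps(\cR)\in(0,1]$ and $C(\cR)$, and to each map $F\colon\Omega\to\M$ and scale function $r$ one can assign a map $\widehat F\colon\Omega\to\M$, so that the following holds.

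Suppose $O\subset\Omega$ is open, $0<\eps\leq\eps(\cR)$, and for every $q\in O$ the map $F$ is $\eps$-flat on $B(q,r(q))$ with a slope $L(q)\in\cR$. Then $\widehat F$ is $C^1_H$ on $O$, and for $q\in O$:
\[d(\widehat F(q),F(q))\leq C(\cR)\eps^{1/s}r(q),\qquad|D\widehat F(q)-L(q)|\leq C(\cR)\eps.\]
\end{theorem}

The map $\widehat F$ does not depend on $\cR$, so different sets $\cR$ can be used in different parts of $\Omega$. We will need this in Section \ref{secheis}. The proof has three parts: a smoothing operator, a Newton step, and an iteration of the two.

\subsection{A smooth approximation}

Given finitely many points $y_a\in\M$ and weights $\varphi_a$ with sum $1$, their \emph{barycenter} is the solution $y$ of
\[\sum_a\varphi_a\,(y^{-1}y_a)=0,\]
where the sum is taken in $\mathfrak m$. The $W_j$-component of this equation expresses the $W_j$-component of $y$ as a polynomial in the data and the lower components of $y$. So the barycenter exists, is unique, and is a polynomial function of the data. It commutes with left translations and dilations, and it equals $y_0$ when all the points equal $y_0$.

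Let $r$ be a scale function. Choose a maximal family of points $p_a\in\Omega$ for which the balls $B(p_a,r_a/100)$ are disjoint, where $r_a=r(p_a)$. The balls $B(p_a,r_a/40)$ then cover $\Omega$. Fix a smooth function $\psi\geq0$ which equals $1$ on $B_{1/40}$ and is supported in $B_{1/10}$. Dividing the functions $\psi(\delta_{1/r_a}(p_a^{-1}x))$ by their sum gives a partition of unity $\varphi_a$ on $\Omega$.

If the support of $\varphi_a$ meets $B(q,r(q)/4)$, then $d(p_a,q)\leq0.36\,r(q)$ and $|r_a-r(q)|\leq0.04\,r(q)$. In particular $B(p_a,r_a/2)\subset B(q,r(q))$. By comparing volumes, the number of such indices is bounded in terms of $\G$. The functions $x\mapsto\varphi_a(q\,\delta_{r(q)}x)$ therefore have uniformly bounded derivatives of each order on $B_{1/4}$.

Given $F\colon\Omega\to\M$, choose a graded map $L_a$ minimizing
\[\sup_{x\in B_1}|F_{p_a,r_a/2}(x)-L_ax|,\]
taking $L_a=0$ if $F_{p_a,r_a/2}$ is unbounded on $B_1$. Put $P_a(x)=F(p_a)\,L_a(p_a^{-1}x)$. Let $S_rF(x)$ be the barycenter of the points $P_a(x)$ with weights $\varphi_a(x)$. The map $S_rF$ is smooth on $\Omega$.

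\begin{lemma}\label{smoothing}
Suppose $\eps\leq1$ and $F$ is $\eps$-flat on $B(q,r(q))$ with slope $L$. Then the map
\[E(x)=\delta_{1/r(q)}\big(F(q)^{-1}\,S_rF(q\,\delta_{r(q)}x)\big)\]
satisfies $\|E-L\|_{C^{s+1}(B_{1/4})}\leq C\eps$.
\end{lemma}

\begin{proof}
After translating and dilating, assume $q=0$, $r(q)=1$ and $F(0)=0$. Consider an index $a$ for which the support of $\varphi_a$ meets $B_{1/4}$. Flatness gives $F_{p_a,r_a/2}=L+O(\eps)$ on $B_1$, so $L_a=L+O(\eps)$. Using flatness twice more, for $x\in B_1$ we obtain
\[P_a(x)=F(p_a)\,L(p_a^{-1}x)+O(\eps)=F(x)+O(\eps)=Lx+O(\eps).\]
Since $P_a-L$ is a polynomial of bounded degree, it is $O(\eps)$ in $C^{s+1}(B_1)$. Replacing each $P_a(x)$ by $Lx$ turns the barycenter into $Lx$. The estimate follows because the barycenter is a polynomial in boundedly many points and weights, all bounded in $C^{s+1}$.
\end{proof}

\subsection{Improvement of flatness}

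For a map $E$ with Darboux derivative $A$ and for $1\leq j<s$, define
\[N_jE(x)=E(x)\cdot\xi(x),\qquad\mbox{where }\xi=-h_j(A_0)A_j\in W_j.\]
At points where this expression is undefined, put $N_jE(x)=E(x)$. Let $N=N_1\circ\cdots\circ N_{s-1}$, which is the identity if $s=1$. By \eqref{scaling}, rescaling by $r$ leaves $A_0$ unchanged and multiplies $\xi$ by $r^{-j}$, which is the action of $\delta_{1/r}$ on $W_j$. Hence $N$ commutes with rescaling, and it also commutes with left translations of either group.

\begin{lemma}\label{newton}
Let $E$, $L$ and $\eps$ be as in Lemma \ref{smoothing}, with $L$ in a compact subset of $\mathcal U$ and $\eps$ sufficiently small. On the interior of $B_{1/4}$, the map $NE$ is smooth, $NE-L$ is $O(\eps)$ in $C^2$, and the Darboux derivative of $NE$ satisfies $A_i=O(\eps^2)$ for all $i>0$.
\end{lemma}

\begin{proof}
Say that a smooth map $E$ has property $(P_j)$ if $E-L=O(\eps)$ in $C^{j+2}$ and $A_i=O(\eps^2)$ in $C^j$ for every $i>j$. The given map has $(P_{s-1})$, and we need $(P_0)$. So it suffices to show that if $E$ has $(P_j)$ with $j\geq1$, then $N_jE$ has $(P_{j-1})$.

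By Lemma \ref{flat}(2), $A-L=O(\eps)$ in $C^{j+1}$. Take unit vectors $X\in V_\alpha$ and $Y\in V_\beta$. The component of \eqref{MC} in $W_{\alpha+\beta+j}$ says that
\[X(A_{j+\alpha}Y)-Y(A_{j+\beta}X)+(\partial_LA_j)(X,Y)\]
equals the corresponding component of $-[(A-L)X,(A-L)Y]$. Since $\alpha,\beta\geq1$, property $(P_j)$ gives $\partial_LA_j=O(\eps^2)$ in $C^{j-1}$.

For small $\eps$, the maps $A_0(x)$ remain in a compact subset of $\mathcal U$. Thus $\xi$ is smooth, $\xi=O(\eps)$ in $C^{j+1}$, and $\xi=-h_j(L)A_j+O(\eps^2)$ in $C^{j+1}$. Applying Lemma \ref{hodge} to $A_j$ and its derivatives, we get
\begin{equation}\label{killed}
A_j+\partial_L\xi=O(\eps^2)\qquad\mbox{in }C^{j-1}.
\end{equation}

Clearly $N_jE-L=O(\eps)$ in $C^{j+1}$. The Darboux derivative $A'$ of the product $E\cdot\xi$ is the sum of $\operatorname{Ad}_{\xi^{-1}}A$ and the Darboux derivative of $\xi$. Hence
\[A'X=AX+[LX,\xi]+X\xi+O(\eps^2)\qquad\mbox{in }C^j.\]
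The map $X\mapsto[LX,\xi]$ has degree $j$. Because $\xi$ takes values in $W_j$, the map $X\mapsto X\xi$ has components only in degrees less than $j$. So $A'_i=A_i+O(\eps^2)$ for $i>j$, and $A'_j$ is controlled by \eqref{killed}. This proves $(P_{j-1})$.
\end{proof}

Put $\lambda_0=1/(5\kappa)$.

\begin{lemma}\label{improve}
For each compact $\mathcal K\subset\mathcal U$ there are $c_*,C_*>0$ with the following property. Suppose $F$ is $\eps$-flat on $B(q,r(q))$ with slope $L\in\mathcal K$, where $0<\lambda\leq\lambda_0$ and $\eps\leq c_*\lambda^{s+1}$. Then $F'=NS_rF$ is $C_*\lambda\eps$-flat on $B(q,\lambda r(q))$ with some slope $L'$, and
\[|L'-L|\leq C_*\eps,\qquad d(F'(q),F(q))\leq C_*\eps^{1/s}r(q).\]
\end{lemma}

\begin{proof}
Normalize as before, so that $F'=NE$. The last inequality follows from $F'(0)=O(\eps)$ and \eqref{norms}. Let $A$ be the Darboux derivative of $F'$ and put $L'=A_0(0)$. By Lemma \ref{newton}, $A-L=O(\eps)$ in $C^1$. So $L'=L+O(\eps)$, and on $B_{\kappa\lambda}$ we have
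\[A_0=L'+O(\lambda\eps),\qquad A_j=O(\eps)\mbox{ if }j<0,\qquad A_j=O(\eps^2)\mbox{ if }j>0.\]
By \eqref{scaling}, the Darboux derivative of $F'_{0,\lambda}$ on $B_\kappa$ is
\[L'+O(\lambda\eps+\lambda^{-s}\eps^2)=L'+O(\lambda\eps).\]
Lemma \ref{flat}(3) completes the proof.
\end{proof}

\subsection{A continuously differentiable map}

\begin{proof}[Proof of Theorem \ref{correction}]
Starting from $F_0=F$ and $r_0=r$, define
\[\lambda_\nu=2^{-\nu}\lambda_0,\qquad r_{\nu+1}=\lambda_\nu r_\nu,\qquad F_{\nu+1}=NS_{r_\nu}F_\nu.\]
Each $r_\nu$ is a scale function. Let $\widehat F=\lim F_\nu$ where the limit exists, and $\widehat F=0$ elsewhere.

Given $\cR$, fix a compact neighborhood $\mathcal K\subset\mathcal U$ of $\cR$ and take $c_*,C_*$ from Lemma \ref{improve}. Put $\eps_0=\eps$ and $\eps_{\nu+1}=C_*\lambda_\nu\eps_\nu$, so that
\begin{equation}\label{decay}
\eps_\nu=\eps\,(C_*\lambda_0)^\nu\,2^{-\nu(\nu-1)/2}.
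\end{equation}
The ratios $\eps_{\nu+1}/\eps_\nu$ decrease to zero. Hence
\[\sum_{i\geq\nu}\eps_i\leq C\eps_\nu\qquad\mbox{and}\qquad\sum_{i\geq\nu}\eps_i^{1/s}\leq C\eps_\nu^{1/s}.\]
By \eqref{decay} we can choose $\eps(\cR)$ so small that $\eps_\nu\leq c_*\lambda_\nu^{s+1}$ for all $\nu$, and that every graded map within $C_*\sum\eps_\nu$ of $\cR$ lies in $\mathcal K$.

Fix $q\in O$. By induction, Lemma \ref{improve} shows that $F_\nu$ is $\eps_\nu$-flat on $B(q,r_\nu(q))$ with a slope $L_\nu(q)\in\mathcal K$, where $L_0(q)=L(q)$. It also shows that $F_\nu(q)$ converges, that $L_\nu(q)$ converges to some $L_\infty(q)$, and that
\begin{equation}\label{tails}
d(\widehat F(q),F_\nu(q))\leq C\eps_\nu^{1/s}r_\nu(q),\qquad|L_\infty(q)-L_\nu(q)|\leq C\eps_\nu.
\end{equation}
By \eqref{defect}, $L_\infty(q)$ is a morphism.

Let $\nu$ be so large that $B(q,r_\nu(q))\subset O$. Then \eqref{tails} holds throughout this ball. By Lemma \ref{flat}(1), $\widehat F$ is $C\eps_\nu^{1/s}$-flat on it with slope $L_\infty(q)$. For $r_{\nu+1}(q)<t\leq r_\nu(q)$ we deduce
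\[\sup_{x\in B_1}|\widehat F_{q,t}(x)-L_\infty(q)x|\leq C\lambda_\nu^{-s}\eps_\nu^{1/s}.\]
The right side tends to zero by \eqref{decay}. So $\widehat F$ is differentiable at every point of $O$ with $D\widehat F=L_\infty$, and in particular it is continuous there. The convergence as $t\to0$ is locally uniform in $q$, so $L_\infty$ is continuous as well. The required estimates are \eqref{tails} with $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitney}]
Let $\Omega=\G\setminus K$, $r=\rho/10$ and $F(q)=T_{\bar q}(q)$. If $x\in B(q,r(q))$, then $d(\bar x,\bar q)\leq5\rho(q)$. The map $T_{\bar q}$ is $0$-flat with slope $L_{\bar q}$. By Lemma \ref{taylor}(1) and Lemma \ref{flat}(1),
\begin{equation}\label{initial}
F\mbox{ is }C\omega(\rho(q))\mbox{-flat on }B(q,r(q))\mbox{ with slope }L_{\bar q}.
\end{equation}
For every sufficiently small $t$, apply Theorem \ref{correction} with $\cR=\{L_p:p\in K\}$, $O=\{0<\rho<t\}$ and $\eps=C\omega(t)$. It shows that $\widehat F$ is $C^1_H$ on $O$ and that the quantity \eqref{error} for $\widehat F$ is at most $C\omega(t)^{1/s}$ there. Lemma \ref{taylor}(2) gives the extension.
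\end{proof}

\begin{proof}[Proof of Corollary \ref{lusinregular}]
By the theorems of Lusin and Egorov, there is a compact set $K\subset E$ with $|E\setminus K|<\eps$ on which $f$ and $Df$ are continuous, $Df$ is regular, and the differentiability is uniform. Then $(f,Df)$ is a Whitney field on $K$ and Theorem \ref{whitney} applies.
\end{proof}

\subsection{Regularity and linear estimates}

\begin{proof}[Proof of Theorem \ref{characterization}]
Suppose $L$ is regular. For small $\eps_0$, the morphisms within $\eps_0$ of $L$ form a compact set $\cR$ of regular morphisms. Fix this $\cR$ and decrease $\eps_0$ further. By \eqref{initial}, the proof of Theorem \ref{whitney} now works with $O=\G\setminus K$ as well. It gives a global extension whose differential is within $C\eps$ of $L$.

Conversely, suppose the extension property holds. Let $c$ have degree $j\geq1$ and satisfy $\partial_Lc=0$. Then $(L,c)$ is a Lie algebra homomorphism from $\mathfrak g$ to the semidirect sum of $\mathfrak m$ and its adjoint module. Integrating it gives a map $\xi\colon\G\to\mathfrak m$ such that
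\[\xi(pq)=\operatorname{Ad}_{(Lq)^{-1}}\xi(p)+\xi(q),\qquad X\xi+[LX,\xi]=cX.\]
Explicitly, $\xi(p)=\int_0^1e^{-\theta\operatorname{ad}(Lp)}(cp)\,d\theta$. The $W_i$-component of $\xi$ is homogeneous of degree $i-j$ under dilations. So $|\delta_{1/\|p\|}\xi(p)|\leq C$ when $\|p\|\geq1$.

Let $R\geq2$ and let $K$ be a maximal $1$-separated subset of $B_R$. Constants that depend on $R$ will carry a subscript. For small $t>0$ define $f(p)=(Lp)\cdot(t\xi(p))$ and $L_p=L$ on $K$. For $p,q\in K$,
\[T_p(q)^{-1}f(q)=t\,\xi(p^{-1}q)+O_R(t^2).\]
Hence, once $t$ is small in terms of $R$, this is a Whitney field which is $Ct$-close to $L$. Let $F$ be an extension with $|DF-L|\leq Ct$, and write $F(p)=(Lp)\cdot\eta(p)$.

Integrating along horizontal curves from $K$ gives $\eta=O_R(t)$ on $B_R$. Differentiating the product $F=L\cdot\eta$ along a unit vector $X\in V_1$ then gives $X\eta=O_R(t)$ and
\[DF\,X=LX+[LX,\eta]+X\eta+O_R(t^2).\]
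So $\zeta=\eta/t-\xi$ vanishes on $K$, and on $B_R$ it satisfies
\begin{equation}\label{linearized}
X\zeta+[LX,\zeta]+cX=t^{-1}(DF-L)X+O_R(t).
\end{equation}
Every point of $B_{R/2}$ is joined to $K$ by a horizontal curve in $B_R$ of length at most $1$. By \eqref{linearized} and Gronwall's inequality, $|\zeta|\leq C$ on $B_{R/2}$ for small $t$, with $C$ independent of $R$.

Take a smooth probability density supported in $B_{1/2}$ and dilate it to a probability density $\phi$ supported in $B_{R/2}$. Then $\int(X\zeta)\phi=-\int\zeta\,X\phi=O(1/R)$. Integrate \eqref{linearized} against $\phi$ and take the $W_{j+1}$-component. The first term on the right disappears because it lies in $W_1$. If $v$ is the $W_j$-component of $-\int\zeta\phi$, we obtain
\[cX-[LX,v]=O(1/R)+O_R(t)\qquad\mbox{for unit }X\in V_1.\]
Let $t\to0$ and then $R\to\infty$. Linear subspaces are closed, so $c=\partial_Lv$ on $V_1$ for some $v\in W_j$. The map $c-\partial_Lv$ is annihilated by $\partial_L$, so its kernel is a subalgebra of $\mathfrak g$. This subalgebra contains $V_1$, and therefore $c=\partial_Lv$.
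\end{proof}

\section{Lusin approximation for maps into Heisenberg groups}\label{secheis}

In this section we prove Theorem \ref{heisenberg}. Let $x_1,\ldots,x_k$ be linear coordinates on $V_1$, regarded also as homomorphisms $\G\to\R$. Orthogonality in $\CC^n$ is always Hermitian.

\subsection{Loops at every scale}

We need closed horizontal curves with nonzero speed whose size can be varied continuously.

\begin{lemma}\label{loops}
There are smooth horizontal curves $\Gamma_\ell=(\gamma_\ell,t_\ell)\colon\R\to\HH^1$, for $\ell>0$, such that everywhere on $\R$:
\begin{enumerate}
\item $\|\Gamma_\ell\|\leq C\ell$, \ $1/C\leq|\gamma_\ell'|\leq C$ \ and \ $|\gamma_\ell''|\leq C/\ell$,
\item $|\delta_{1/\ell}\Gamma_{\ell'}-\delta_{1/\ell}\Gamma_\ell|\leq C|\ell'-\ell|/\ell$ \ if \ $\ell/2\leq\ell'\leq2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq\ell\leq3$ let
\[\phi_\ell(\theta)=2(3-\ell)\sin3\theta+2(\ell-1)\sin\theta.\]
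This function vanishes at $0$ and has mean square at least $4$, so $\cos\phi_\ell$ takes both signs. Hence there is a unique real number $b=b(\ell)$ with
\[\int_0^{2\pi}e^{b\cos\phi_\ell}\cos\phi_\ell=0.\]
It depends smoothly on $\ell$, because the integral has positive derivative in $b$.

Put $\gamma_\ell'=e^{b\cos\phi_\ell+i\phi_\ell}$. The shift $\theta\mapsto\theta+\pi$ conjugates this function, so its integral over $[0,2\pi]$ is real and hence zero. Let $\gamma_\ell$ be its periodic primitive of mean zero. The shift conjugates $\gamma_\ell$ too, so it changes the sign of $\frac12\operatorname{Im}(\bar\gamma_\ell\gamma_\ell')$. This function therefore has a periodic primitive $t_\ell$ of mean zero, and $\Gamma_\ell=(\gamma_\ell,t_\ell)$ is horizontal.

Since $\phi_3(\theta)=\phi_1(\theta/3)$, we have $\Gamma_3(\theta)=\delta_3\Gamma_1(\theta/3)$. Extend the family to all $\ell>0$ by $\Gamma_{3\ell}(\theta)=\delta_3\Gamma_\ell(\theta/3)$. The estimates hold for parameters in $[1,3]$ by smoothness and periodicity. In general they follow by scaling and the triangle inequality.
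\end{proof}

\subsection{Interpolation at singular morphisms}

Fix $I\subset\{1,\ldots,k\}$. Let $L\colon\G\to\HH^n$ be a morphism and let $e=(e_i)_{i\in I}$ be orthonormal vectors in $\CC^n$. We call $(L,e)$ \emph{admissible} if each $e_i$ is orthogonal to $L(V_1)$ and the map $X\mapsto(LX,(x_i(X))_{i\in I})$ is injective on $V_1$.

\begin{lemma}\label{singular}
Let $\mathcal T$ be a compact set of admissible pairs and let $\Lambda\geq1$. There are $\omega_0,C>0$ with the following property.

Consider a field on a closed set $K$, with values in $\HH^n$ and a modulus $\omega\leq\omega_0$. Suppose that for each $q\notin K$ we have chosen $\bar q$ and $e(q)$ so that $(L_{\bar q},e(q))\in\mathcal T$ and
\begin{equation}\label{frames}
|e(x)-e(q)|\leq\Lambda\Big(\omega(\rho(q))+\frac{d(x,q)}{\rho(q)}\Big)\qquad\mbox{if }x\in B(q,\rho(q)/10).
\end{equation}
Then there is a map in $C^1_H(\G\setminus K,\HH^n)$ for which the quantity \eqref{error} is at most $C$ and tends to $0$ as $\omega(\rho(q))\to0$.
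\end{lemma}

\begin{proof}
We first construct exact solutions with regular differential. For $(L,e)\in\mathcal T$, $0<\sigma\leq1$ and $\ell>0$, put
\[w_{e,\sigma,\ell}(x)=\Big(\sigma\sum_{i\in I}\gamma_\ell(x_i)e_i,\ \sigma^2\sum_{i\in I}t_\ell(x_i)\Big).\]
Let $T$ be any left translate of $L$ and let $M=T\cdot w_{e,\sigma,\ell}$. The subgroups $L(\G)$ and $\CC e_i\times\R$ commute with one another, and $\Gamma_\ell$ is horizontal. Hence the Darboux derivative of $M$ at $x$ is the graded map
\[X\mapsto LX+\sigma\sum_{i\in I}x_i(X)\,\gamma_\ell'(x_i)\,e_i.\]
So $M$ is $C^1_H$, and its differential is injective on $V_1$ and within $C\sigma$ of $L$. For $\sigma\geq1/(\nu+2)$ these differentials lie in a compact set $\cR_\nu$ of regular morphisms, depending only on $\mathcal T$ and $\nu$. By Lemma \ref{loops}(1) and Lemma \ref{flat}(3),
\begin{equation}\label{modelflat}
M\mbox{ is }(Cr/\ell)\mbox{-flat on }B(q,r)\mbox{ with slope }DM(q)\qquad\mbox{if }r\leq\ell.
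\end{equation}

Next we let the parameters vary slowly. Let $\mu_\nu$ be a positive sequence, to be chosen below, with $\mu_1\leq1/10$ and $\mu_{\nu+1}\leq\mu_\nu/3$. Define $\sigma(\mu)$ by setting $\sigma(\mu_\nu)=1/\nu$ and interpolating linearly in $\log\mu$. It is $1$-Lipschitz in $\log\mu$. Take $\omega_0<\mu_1^{10}$ and define on $\Omega=\G\setminus K$:
\[\mu=\omega(\rho)^{1/10},\qquad\ell=\mu^3\rho,\qquad r=\mu^4\rho.\]
By concavity, $\log\omega(t)$ is $1$-Lipschitz in $\log t$. It follows that $r$ is a scale function. Set
\[F(q)=T_{\bar q}(q)\cdot w_{e(q),\sigma(\mu(q)),\ell(q)}(q).\]

Fix $q\in\Omega$ and write $\rho,\mu,\ell,r$ for the values at $q$. Let $M=T_{\bar q}\cdot w$ be the exact solution whose parameters are frozen at $q$. Consider $x\in B(q,r)$. Between $q$ and $x$, the quantities $\log\rho$, $\log\mu$, $\log\ell$ and $\sigma$ change by $O(\mu^4)$. So does $e$, by \eqref{frames}. Write $F(x)=T_{\bar x}(x)\cdot\tilde w$. By Lemma \ref{loops}, the points $\delta_{1/\ell}\tilde w$ and $\delta_{1/\ell}w(x)$ are bounded and differ by $O(\mu^4)$.

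By Lemma \ref{taylor}(1), the point $g=T_{\bar q}(x)^{-1}T_{\bar x}(x)$ satisfies $\delta_{1/\rho}g=O(\mu^{10})$. Since the target has step 2, $\delta_{1/\ell}g=O(\mu^4)$. As $M(x)^{-1}F(x)=w(x)^{-1}g\,\tilde w$, we obtain
\[\delta_{1/\ell}\big(M(x)^{-1}F(x)\big)=O(\mu^4),\qquad\mbox{so}\qquad\delta_{1/r}\big(M(x)^{-1}F(x)\big)=O(\mu^2).\]
By \eqref{modelflat} and Lemma \ref{flat}(1), $F$ is $C_1\mu$-flat on $B(q,r)$ with slope $DM(q)$. The constant $C_1$ does not depend on the sequence $\mu_\nu$.

Now choose this sequence so that
\[C_1\mu_\nu\leq\eps(\cR_\nu)\qquad\mbox{and}\qquad C(\cR_\nu)(C_1\mu_\nu)^{1/2}\leq1/\nu.\]
The open sets $O_\nu=\{q:\mu_{\nu+2}<\mu(q)<\mu_\nu\}$ cover $\Omega$. On $O_\nu$ we can apply Theorem \ref{correction} with $\cR_\nu$ and $\eps=C_1\mu_\nu$. Hence the single map $\widehat F$ is $C^1_H$ on all of $\Omega$. On $O_\nu$ we have $\sigma\leq1/\nu$, so $\|w(q)\|\leq C\rho/\nu$ and $|DM(q)-L_{\bar q}|\leq C/\nu$. Therefore the quantity \eqref{error} for $\widehat F$ is at most $C/\nu$ on $O_\nu$, which proves the lemma.
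\end{proof}

\begin{proof}[Proof of Theorem \ref{heisenberg}(2)]
We may assume that $f$ is defined on a closed set $K$. Let $I=\{1,\ldots,k\}$, let $e$ be a fixed orthonormal $k$-tuple, and take $\mathcal T=\{(0,e)\}$. After dilating the target, we may assume that the Lipschitz constant of $f$ is a small number depending only on $\G$ and $n$. By \eqref{norms}, the field given by $f$ and $L_p=0$ then has the constant modulus $\omega_0$.

Lemma \ref{singular} gives $F$ on $\G\setminus K$ with $|DF|\leq C$ and $d(F(q),f(\bar q))\leq C\rho(q)$. Put $F=f$ on $K$. If $d(x,y)<\rho(x)$, a geodesic from $x$ to $y$ avoids $K$, so $d(F(x),F(y))\leq Cd(x,y)$. Otherwise $\rho(x)$ and $\rho(y)$ are at most $2d(x,y)$. The same estimate then follows by passing through $f(\bar x)$ and $f(\bar y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heisenberg}(3)]
Take the points $p_a$ and the partition of unity $\varphi_a$ associated with the scale function $\rho/10$. For each $a$ let $z_a\in K$ be a nearest point to $p_a$. Call $a$ and $b$ neighbors if the supports of $\varphi_a$ and $\varphi_b$ meet. Each index has at most $J=J(\G)$ neighbors, itself included.

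Suppose $n\geq2kJ$. We can then choose orthonormal $k$-tuples $e^a$ one after another, so that $e^a$ is orthogonal to $L_{z_b}(V_1)$ for every neighbor $b$, and to $e^b$ for every earlier neighbor $b$. Define
\[e_i(q)=\Big(\sum_a\varphi_a(q)^2\Big)^{-1/2}\sum_a\varphi_a(q)\,e_i^a,\]
and let $\bar q=z_a$ for some $a$ with $\varphi_a(q)>0$. Then $d(q,\bar q)\leq2\rho(q)$, and $e(q)$ is orthonormal and orthogonal to $L_{\bar q}(V_1)$. Also \eqref{frames} holds with $\Lambda=\Lambda(\G)$, even without the term involving $\omega$.

Let $\mathcal T$ be the compact set of all admissible pairs with $I=\{1,\ldots,k\}$ and $|L|\leq1$. After dilating the target, we may assume $|L_p|\leq1$ and $\omega\leq\omega_0$. Lemma \ref{singular} and Lemma \ref{taylor}(2) give the extension.
\end{proof}

\subsection{A globally defined approximation}

If $(u,v)$ are linear symplectic coordinates on $\CC^n$ and $\tau=u\cdot v/2-t$, then the horizontal distribution of $\HH^n$ is the kernel of $d\tau-v\cdot du$. We use this description to cut off a morphism.

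\begin{lemma}\label{cutoff}
Suppose $k\leq n$. Let $T\colon\G\to\HH^n$ be a left translate of a morphism, and let $B$ be a compact subset of an open set $O\subset\G$. There is a $C^1_H$ map which equals $T$ near $B$ and equals $0$ outside a compact subset of $O$.
\end{lemma}

\begin{proof}
First suppose $T$ is a morphism. Let $\Pi=T(V_1)$ have dimension $j\leq k$. For some $h\leq j/2$ there is a symplectic basis $(a_i,b_i)_{i\leq n}$ such that $\Pi$ is spanned by $a_1,\ldots,a_{j-h},b_1,\ldots,b_h$. Inside the span of the first $j$ pairs, the vectors
\[a_i+a_{j-h+i}\ \mbox{ and }\ b_i-b_{j-h+i}\quad(i\leq h),\qquad b_i\quad(h<i\leq j-h)\]
span a Lagrangian complement of $\Pi$. So we can choose the coordinates $(u,v)$ such that $u_1,\ldots,u_j$ are independent on $\Pi$, and $u_i=v_i=0$ on $\Pi$ for $i>j$.

Write $(u,v,\tau)$ also for the components of $T$. Complete $u_1,\ldots,u_j$ to a basis of the span of $x_1,\ldots,x_k$ by adding functions $y_{j+1},\ldots,y_k$. Choose $\chi_1,\chi_2,\chi_3\in C_c^\infty(O)$ such that $\chi_1=1$ near $B$ and each later function equals $1$ near the support of the preceding one. Define
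\[\tilde u_i=\chi_3u_i\quad(i\leq j),\qquad\tilde u_i=\chi_3(1-\chi_1)y_i\quad(j<i\leq k),\qquad\tilde u_i=0\quad(i>k).\]
Near the support of $d\chi_2$, the functions $\tilde u_1,\ldots,\tilde u_k$ equal the chosen basis. Hence there are smooth functions $g_i$, supported in the support of $d\chi_2$, with $X\chi_2=\sum_ig_i\,X\tilde u_i$ for all $X\in V_1$. Put $\tilde\tau=\chi_2\tau$ and $\tilde v_i=\chi_2v_i+\tau g_i$. For $X\in V_1$,
\[\tilde v\cdot X\tilde u=\chi_2\,v\cdot Xu+\tau\,X\chi_2=X\tilde\tau.\]
So the smooth map $(\tilde u,\tilde v,\tilde\tau)$ is $C^1_H$. It equals $T$ near $B$ and vanishes outside the support of $\chi_3$.

In general, left translation gives a map equal to $T$ near $B$ and to a constant $y$ outside the support of $\chi_3$. Choose $\chi_4\in C_c^\infty(O,[0,1])$ equal to $1$ near this support, and a smooth horizontal curve $\beta\colon[0,1]\to\HH^n$ from $0$ to $y$. Outside the support of $\chi_3$, replace the constant by $\beta\circ\chi_4$.
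\end{proof}

\begin{proof}[Proof of Theorem \ref{heisenberg}(1)]
The open shells $\{\nu<\|p\|<\nu+1\}$ cover almost all of $\G$. So it suffices to treat a set $E$ contained in a bounded open set $U$, provided we make $F$ vanish outside a compact subset of $U$.

Every morphism $L$ belongs to an admissible pair. Indeed, if $\dim L(V_1)=j$, choose $I$ of cardinality $k-j$ so that the $x_i$ with $i\in I$ are coordinates on $V_1\cap\ker L$. The orthogonal complement of $L(V_1)$ has complex dimension at least $n-j\geq k-j$, so it contains a suitable $e$. The Gram--Schmidt process makes these choices Borel functions of $L$.

Apply this to $L_p=Df(p)$, obtaining $I_p$ and $e_p$. By the theorems of Lusin and Egorov, after discarding a set of small measure we are left with finitely many disjoint compact sets $K$ of the following kind. On $K$, the set $I_p$ is constant and $(f,L_p)$ is a Whitney field whose modulus $\omega$ is also a modulus of continuity for $e_p$. These compact sets have disjoint neighborhoods, so we may treat just one. Let $\omega_0$ be given by Lemma \ref{singular} for $\mathcal T=\{(L_p,e_p):p\in K\}$ and $\Lambda=3$.

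Fix a small $\eta>0$ and then a small $t_0>0$. By Vitali's covering theorem, finitely many disjoint balls $B(p_a,t_a)\subset U$, with $p_a\in K$ and $t_a\leq t_0$, cover $K$ up to measure $\eta$. The sets $K_a=K\cap B(p_a,(1-2\eta)t_a)$ then cover $K$ up to measure $\eta+C\eta|U|$.

For each $a$, define a field on the closed set
\[K_a\cup\{q:d(q,p_a)\geq(1-\eta)t_a\}\]
by keeping $(f,L_p,e_p)$ on $K_a$ and using $(T_{p_a},L_{p_a},e_{p_a})$ on the outer part. Two points in different parts are at a distance $t\geq\eta t_a$. For such points, Lemma \ref{taylor}(1) at the scale $\max\{t,t_a\}$ bounds the expression in Definition \ref{field} by $C\eta^{-2}\omega(t_a)$. Hence
\[\omega_a(t)=C\eta^{-3}\omega(\min\{t,t_a\})\]
is a modulus for the new field and for its vectors $e_p$. It is at most $\omega_0$ if $t_0$ is small enough.

Apply Lemma \ref{singular} with $e(q)=e_{\bar q}$, followed by Lemma \ref{taylor}(2). We obtain $F_a\in C^1_H(\G,\HH^n)$ with $F_a=f$ and $DF_a=Df$ on $K_a$, and $F_a=T_{p_a}$ on the outer part.

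Define $F=F_a$ on $B(p_a,(1-\eta)t_a)$. On the rest of $B(p_a,t_a)$, use the map given by Lemma \ref{cutoff} for $T_{p_a}$, the ball $B(p_a,(1-\eta)t_a)$ and the open ball of radius $t_a$ about $p_a$. Put $F=0$ elsewhere. Then $F$ is $C^1_H$ and agrees with $f$ to first order on $\bigcup_aK_a$.
\end{proof}

\begin{remark}\label{sharp}
Part (1) fails for $\G=\R^k$ when $k>n$. Let $Z\subset[0,1]$ be a Cantor set of positive measure and let $h(a)=\int_0^a\operatorname{dist}(\cdot,Z)$. Then $h$ is strictly increasing and $|h(a)-h(b)|\leq|a-b|^2$ on $Z$. So
\[f(x)=((x_1,\ldots,x_n),h(x_k))\in\R^n\times\R\subset\HH^n\]
is Lipschitz on $[0,1]^{k-1}\times Z$. Suppose a $C^1_H$ map $(u,v,\tau)$ agrees with $f$ on a set of positive measure. Near a density point of this set, $u$ is a submersion. Since $d\tau=v\cdot du$, the function $\tau$ is locally a function of $u$. Thus $h(x_k)$ is a function of $x_1,\ldots,x_n$ on a set of positive measure, contradicting Fubini's theorem.
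\end{remark}

\section{Failure of Lusin approximation for surfaces in step 2}

We choose a step 2 group whose horizontal graphs are ruled surfaces, with the directions of the rulings tracing a horizontal curve in the Engel group.

\begin{proof}[Proof of Theorem \ref{surface}]
Consider Lipschitz curves $a=(a_1,\ldots,a_4)$ solving
\begin{equation}\label{engel}
a_3'=a_1a_2'-a_2a_1',\qquad a_4'=a_2a_3'-a_3a_2'.
\end{equation}
For such a curve, direct differentiation shows that $\zeta(a)=a_1a_2^2-a_2a_3-a_4$ satisfies
\begin{equation}\label{monotone}
\zeta(a)'=3a_2^2a_1'.
\end{equation}

Let $Z\subset[0,1]$ be a Cantor set of positive measure containing $0$ and $1$. Put $(a_1,a_2)(x)=(x,0)$ for $x\in Z$. On each gap $(\alpha,\alpha+g)$, let $(a_1,a_2)$ traverse at speed $5$ the polygonal path with successive vertices
\[(\alpha,0),\ (\alpha+g,0),\ (\alpha+g,g),\ (\alpha,g),\ (\alpha,0),\ (\alpha+g,0).\]
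Define $a_3$ and $a_4$ by integrating \eqref{engel}. The curve $a$ is Lipschitz. By \eqref{monotone}, $\zeta(a)$ drops by $3g^3$ across each gap and has derivative zero almost everywhere on $Z$. Hence its restriction to $Z$ is strictly decreasing.

Give $W_1=\R^{10}$ the coordinates $x,y,b_1,\ldots,b_4,w_1,\ldots,w_4$. Let $W_2=\R^{10}$, and let the components of the bracket $W_1\times W_1\to W_2$ be the ten forms
\begin{gather*}
dx\wedge db_i,\qquad dx\wedge dw_i+dy\wedge db_i\qquad(1\leq i\leq4),\\
dy\wedge dw_3-dw_1\wedge dw_2,\qquad dy\wedge dw_4-dw_2\wedge dw_3.
\end{gather*}
They are linearly independent, so they define a Carnot group $\M$ of step 2.

By \eqref{engel}, the Lipschitz map
\[u(x,y)=\Big(x,\ y,\ \int_0^xa,\ y\,a(x)\Big)\]
pulls all ten forms back to zero almost everywhere. So the $W_2$-valued form $\frac12[u,du]$ is closed in the sense of distributions, and equals $dt$ for a Lipschitz map $t$ on the square. The continuous map $f=(u,t)$ sends almost every segment parallel to an axis to a horizontal curve of uniformly bounded speed. It is therefore Lipschitz into $\M$. It is bi-Lipschitz because its first two coordinates are $x$ and $y$. Let $S=Z\times[0,1]$.

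Suppose $F\in C^1_H(U,\M)$ and $\mathcal H^2(f(S)\cap F(U))>0$. Then $S\cap f^{-1}(F(U))$ has positive area. The $W_1$-component of $F$ is a $C^1$ map, and it pulls the ten forms back to zero because $DF$ is a morphism. The critical values of the $(x,y)$-component of $F$ form a null set. Away from its critical points, the $W_1$-component of $F$ parameterizes countably many $C^1$ graphs over open rectangles. One of these graphs, $(x,y,\tilde b,\tilde w)$, agrees with $u$ on a subset of $S$ of positive area.

The first eight forms give $\partial_y\tilde b=0$ and $\partial_y\tilde w=\partial_x\tilde b$. Hence $\tilde w=y\,\tilde a(x)+\tilde c(x)$. Comparing two values of $y$ shows that $\tilde a$ and $\tilde c$ are $C^1$. The pullbacks of the last two forms are affine in $y$, and the vanishing of their coefficients of $y$ says that $\tilde a$ solves \eqref{engel}.

By Fubini's theorem, $\tilde a=a$ on a set $Z'\subset Z$ of positive measure. At a non-isolated point of $Z'$ we have $\tilde a_1'=1$, so $\tilde a_1'>0$ nearby. By \eqref{monotone}, $\zeta(\tilde a)$ is nondecreasing near this point. This contradicts the fact that $\zeta(a)$ is strictly decreasing on $Z'$.
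\end{proof}

\end{document}
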